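\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\hxi}{\hat\xi}
\DeclareMathOperator{\infspec}{inf\, spec}

\begin{document}

\title[Stability of the $2+2$ fermionic system]{A short proof of stability for the $2+2$ fermionic system with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moser and Seiringer that two pairs of identical fermions, with point interactions between the two species, have energy bounded from below for a range of mass ratios $m$. The argument is self-contained and involves no numerical optimization. It reproduces their lower bound, determines the constant $\Lambda(m)$ in that bound exactly for $m\leq\sqrt3$, and widens the range of proven stability from about $[0.58,1.73]$ to $[1/6,6]$.
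\end{abstract}


\maketitle

\section{Introduction}

Point interactions describe forces whose range is negligible compared with all other length scales, as is the case in cold atomic gases \cite{AGHH,Zwerger}. For $N$ fermions of mass $1/2$ and $M$ fermions of mass $m/2$ in three dimensions, the formal Hamiltonian is
\begin{equation}
-\sum_{i=1}^N\Delta_{x_i}-\frac1m\sum_{j=1}^M\Delta_{y_j}+g\sum_{i=1}^N\sum_{j=1}^M\delta(x_i-y_j)\,.
\end{equation}
It is made precise by the quadratic form of \cite{DFT,FT}, and the system is called stable if this form is bounded from below. Stability relies on the Pauli principle, since it fails already for three bosons \cite{Thomas}.

The $2+1$ system is stable above the mass ratio $m^*\approx0.0735$ and unstable below it \cite{CDFMT}. The $N+1$ system is stable for all $N$ if $m\geq0.36$ \cite{MS17}. For equal masses, Goto \cite{Goto} has recently proved stability for all $N$ and $M$, with an optimal bound for $N=M$. That proof applies spin reflection positivity to a lattice approximation and is restricted to $m=1$.

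For the $2+2$ system, numerical work \cite{EC} points to stability for all $m^*<m<1/m^*$ (see also \cite{MP}). Moser and Seiringer \cite{MS18} proved a lower bound on the energy under the condition $\Lambda(m)+\Lambda(1/m)<1$, where $\Lambda$ is defined by a family of integral operators. They verified this condition for $0.58\lesssim m\lesssim1.73$. The verification uses two lemmas from \cite{MS17}, reduces a supremum over several parameters to one over a single parameter, and ends with a numerical maximization.

In this paper we simplify both parts of their argument. For the lower bound we keep their grouping of the terms, which is built into the definition of $\Lambda$, but work at total momentum zero. The four-body term is then handled by one identity whose weights are the kinetic energies of the two pairs, with no parameter to be chosen, and one translation replaces three systems of relative coordinates.

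The estimate of $\Lambda$ is new. Its difficulty is that a rotation invariant kernel has to be compared with a weight $|p+a|$ centered away from the origin. We observe that each term in the geometric series for the kernel sees only finitely many multipoles of $|p+a|^{-1}$, and that for $m\leq\sqrt3$ their contribution is absorbed by the term $a^2$ in the denominator of the kernel. No optimization remains to be done. For these masses the resulting bound is exact, which answers, in this range, a question left open in \cite{MS18}. Stability on the whole interval $(m^*,1/m^*)$ is not settled here.

\section{The model}

We use the conventions of \cite{MS18}, and abbreviate
\begin{equation}
s=\frac1{1+m}\,,\qquad t=\frac m{1+m}\,.
\end{equation}
Let $h_0=p_1^2+p_2^2+(k_1^2+k_2^2)/m$ for $p_1,p_2,k_1,k_2\in\R^3$, and let $\mu>0$. The domain $D(F_\alpha)$ of the quadratic form consists of the functions $\psi=\varphi+G_\mu\xi$. Here $\varphi\in H^1(\R^{12})$ is antisymmetric within each species, $\xi\in H^{1/2}(\R^9)$, and
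\begin{equation}
\widehat{G_\mu\xi}=\frac1{h_0+\mu}\sum_{i,j=1}^2(-1)^{i+j}\,\hxi(p_i+k_j,p_{3-i},k_{3-j})\,.
\end{equation}
For $\alpha\in\R$, which is $-2\pi^2$ times the inverse scattering length, one sets
\begin{equation}\label{def:F}
F_\alpha(\psi)=\int_{\R^{12}}(h_0+\mu)|\hat\varphi|^2-\mu\|\psi\|_2^2+4T_\mu(\xi)+4\alpha\|\xi\|_2^2\,,
\end{equation}
where $T_\mu=\phi_0+\phi_1+\phi_2+\phi_3$ and
\begin{align}
\phi_0(\xi)&=2\pi^2t^{3/2}\int_{\R^9}|\hxi(P,p,k)|^2\sqrt{sP^2+p^2+k^2/m+\mu}\,,\\
\phi_1(\xi)&=\int_{\R^{12}}\frac{\hxi^*(p_1+k_1,p_2,k_2)\,\hxi(p_2+k_1,p_1,k_2)}{h_0+\mu}\,,\\
\phi_2(\xi)&=\int_{\R^{12}}\frac{\hxi^*(p_1+k_1,p_2,k_2)\,\hxi(p_1+k_2,p_2,k_1)}{h_0+\mu}\,,\\
\phi_3(\xi)&=-\int_{\R^{12}}\frac{\hxi^*(p_1+k_1,p_2,k_2)\,\hxi(p_2+k_2,p_1,k_1)}{h_0+\mu}\,.
\end{align}
Neither $F_\alpha$ nor its domain depends on $\mu$.

\section{Main result}

Put $\gamma=2(2+m)/(1+m)^2$. For $a\in\R^3$ and $b\geq0$, consider the integral kernel
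\begin{equation}\label{def:O}
O^m_{a,b}(p_1,p_2)=\frac{[(p_1+a)^2+b^2]^{-1/4}\,[(p_2+a)^2+b^2]^{-1/4}}{p_1^2+p_2^2+2s\,p_1\cdot p_2+\gamma a^2+2st\,b^2}\,.
\end{equation}
It is positive and bounded by a constant times $|u_1|^{-1/2}(u_1^2+u_2^2)^{-1}|u_2|^{-1/2}$, where $u_i=p_i+a$. By the Schur test with the function $|u|^{-3/2}$, it defines a bounded operator on $L^2(\R^3)$ whose quadratic form converges absolutely. As in \cite{MS18}, let
\begin{equation}\label{def:L}
\Lambda(m)=-\frac1{2\pi^2\sqrt{st}}\ \inf_{a\in\R^3,\,b\geq0}\infspec O^m_{a,b}\,.
\end{equation}
The main theorem of \cite{MS18} and its corollary read as follows.

\begin{theorem}\label{thm:main}
If $\Lambda(m)+\Lambda(1/m)\leq1$, then for all $\mu>0$ and $\xi\in H^{1/2}(\R^9)$
\begin{equation}\label{eq:main}
T_\mu(\xi)\geq\big(1-\Lambda(m)-\Lambda(1/m)\big)\sqrt{2\mu}\,\pi^2\Big(\frac m{m+1}\Big)^{3/2}\|\xi\|_2^2\,.
\end{equation}
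\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Lambda(m)+\Lambda(1/m)<1$ and $\psi\in D(F_\alpha)$. Then $F_\alpha(\psi)\geq0$ for $\alpha\geq0$, while for $\alpha<0$
\begin{equation}
F_\alpha(\psi)\geq-\Big(\frac{m+1}m\Big)^3\frac{\alpha^2\,\|\psi\|_2^2}{2\pi^4(1-\Lambda(m)-\Lambda(1/m))^2}\,.
\end{equation}
\end{corollary}

\begin{proof}
Write the right side of \eqref{eq:main} as $C\sqrt\mu\,\|\xi\|_2^2$. By \eqref{def:F},
\[
F_\alpha(\psi)\geq-\mu\|\psi\|_2^2+4(\alpha+C\sqrt\mu)\|\xi\|_2^2\,.
\]
Let $\mu\to0$ if $\alpha\geq0$, and take $\mu=\alpha^2/C^2$ otherwise.
\end{proof}

The masses to which these bounds apply are described in terms of the function
\begin{equation}\label{def:bL}
\bar\Lambda(m)=\frac2\pi(1+m)^2\Big(\frac1{\sqrt m}-\sqrt{2+m}\,\arcsin\frac1{1+m}\Big)\,.
\end{equation}

\begin{theorem}\label{thm:L}
For all $m>0$,
\begin{equation}\label{eq:L}
\Lambda(m)\leq\bar\Lambda\big(\min\{m,\sqrt3\}\big)\,.
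\end{equation}
In particular, for $1/6\leq m\leq6$ we have $\Lambda(m)+\Lambda(1/m)<1$, and the $2+2$ system is stable.
\end{theorem}

Taking $a=0$ and $b=0$ in \eqref{def:L} gives the value $\bar\Lambda(m)$, see \cite{CDFMT} and \cite[Sect.~3]{MS18}. Hence \eqref{eq:L} shows that $\Lambda(m)=\bar\Lambda(m)$ for $m\leq\sqrt3$. This fact is not needed in the proofs.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Removing the total momentum}

Let $Q$ be the total momentum, and substitute $p_i\to p_i+sQ/2$ and $k_i\to k_i+tQ/2$. The new momenta lie in
\[
\Sigma=\{p_1+p_2+k_1+k_2=0\}\,,
\]
on which we use Lebesgue measure in any three of the four variables. For fixed $Q$, put $\nu=\mu+sQ^2/2$ and
\begin{gather*}
f(p,k)=\hxi\big(\tfrac12Q-p-k,\ p+\tfrac s2Q,\ k+\tfrac t2Q\big)\,,\\
e(p,k)=p^2+k^2/m+\nu/2\,,\qquad w(p,k)=\sqrt{s(p+k)^2+\nu/2}\,.
\end{gather*}
We write $f_{ij}=f(p_i,k_j)$ and $e_i=e(p_i,k_i)$. Since $t/m=s$, the terms linear in $Q$ cancel, so that $h_0+\mu$ becomes $e_1+e_2$ and the square root in $\phi_0$ becomes $\sqrt{w^2+e}$. Thus $\|\xi\|_2^2=\int\|f\|_2^2\,dQ$ and $\phi_j(\xi)=\int\Phi_j\,dQ$, with
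\begin{align*}
\Phi_0&=2\pi^2t^{3/2}\int_{\R^6}\sqrt{w^2+e}\;|f|^2\,,&
\Phi_1&=\int_\Sigma\frac{f_{22}^*f_{12}}{e_1+e_2}\,,\\
\Phi_2&=\int_\Sigma\frac{f_{22}^*f_{21}}{e_1+e_2}\,,&
\Phi_3&=-\int_\Sigma\frac{f_{22}^*f_{11}}{e_1+e_2}\,.
\end{align*}
For almost every $Q$ we have $\Phi_0<\infty$. We fix such a $Q$ and compare all terms with
\begin{equation}
W=2\pi^2t^{3/2}\int_{\R^6}w\,|f|^2\,.
\end{equation}

\subsection{Bound on $\phi_3$}

On $\Sigma$ we have $e_1=q^2/t+w(p_2,k_2)^2$, where $q=p_1+s(p_2+k_2)$. The elementary integral
\[
\int_{\R^3}\Big(\frac1{q^2/t+w^2}-\frac1{q^2/t+w^2+e}\Big)dq=2\pi^2t^{3/2}\big(\sqrt{w^2+e}-w\big)
\]
therefore says that
\[
\Phi_0-W=\int_\Sigma\Big(\frac1{e_1}-\frac1{e_1+e_2}\Big)|f_{22}|^2\,.
\]
Adding $\Phi_3$ and symmetrizing under $(p_1,k_1)\leftrightarrow(p_2,k_2)$, we find
\begin{equation}\label{bd3}
\Phi_0+\Phi_3=W+\frac12\int_\Sigma\frac{|e_1f_{11}-e_2f_{22}|^2}{e_1e_2(e_1+e_2)}\geq W\,.
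\end{equation}
This is the completion of the square in \cite[Sect.~4.1]{MS18}, for the parameter value $\lambda^2=1/2$ used there.

\subsection{Bounds on $\phi_1$ and $\phi_2$}\label{ss:12}

In $\Phi_1$ we fix $k_2=k$, eliminate $k_1=-p_1-p_2-k$, and put
\[
q_i=p_i+\frac k{2+m}\,,\qquad a=\frac{1+m}{2+m}\,k\,,\qquad b^2=\frac\nu{2s}\,.
\]
Then
\begin{align*}
t(e_1+e_2)&=q_1^2+q_2^2+2s\,q_1\cdot q_2+\gamma a^2+2st\,b^2\,,\\
w(p_i,k)^2&=s\big[(q_i+a)^2+b^2\big]\,.
\end{align*}
The integral over $q_1$ and $q_2$ is thus the expectation value of $ts^{-1/2}O^m_{a,b}$ in the function $w^{1/2}f$, and \eqref{def:L} gives
\begin{equation}\label{bd1}
\Phi_1\geq-\Lambda(m)\,W\,.
\end{equation}
This holds for all $m,\nu>0$ and all $f$ with $W<\infty$. Exchanging the species, that is, replacing $(m,\nu,f(p,k))$ by $(1/m,m\nu,f(k,p))$, turns $\Phi_1$ into $\Phi_2/m$ and $W$ into $W/m$. Hence
\begin{equation}\label{bd2}
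\Phi_2\geq-\Lambda(1/m)\,W\,.
\end{equation}

\subsection{Combining the bounds}

The sum of \eqref{bd3}--\eqref{bd2} is
\[
\Phi_0+\Phi_1+\Phi_2+\Phi_3\geq\big(1-\Lambda(m)-\Lambda(1/m)\big)W\,.
\]
Since $w\geq\sqrt{\mu/2}$, integration over $Q$ yields \eqref{eq:main}.\hfill\qed

\section{Bound on $\Lambda(m)$}\label{sec:lambda}

We use three classical facts about the Legendre polynomials $P_\ell$, see \cite[Ch.~2]{AH}.
\begin{itemize}
\item[(i)] A continuous kernel $K(\omega\cdot\omega')$ on the unit sphere $\Sph$ acts on spherical harmonics of degree $\ell$ as multiplication by $2\pi\int_{-1}^1K(z)P_\ell(z)\,dz$ (the Funk--Hecke formula).
\item[(ii)] $P_{\ell+2}-P_\ell$ vanishes at $\pm1$ and has derivative $(2\ell+3)P_{\ell+1}$.
\item[(iii)] For $|z|\leq1$ and $0\leq y<1$, one has $|P_\ell(z)|\leq1$ and $(1-2yz+y^2)^{-1/2}=\sum_{\ell\geq0}y^\ell P_\ell(z)$.
\end{itemize}
The following lemma measures the cost of moving the center of the weight. The norm on its left side is the Euclidean norm on $(\mathbb C^3)^{\otimes n}$.

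\begin{lemma}\label{lem}
Let $n$ be odd, $a\in\R^3$, $0<r\neq|a|$ and $x=\min\{1,|a|/r\}$. For all $u\in L^2(\Sph)$,
\begin{equation}
\Big|\int_{\Sph}u(\omega)\,\omega^{\otimes n}d\omega\Big|^2\leq\frac{4\pi}{n+2}\,\frac{(1+x^2)^{(n+1)/2}}r\int_{\Sph}|r\omega+a|\,|u(\omega)|^2d\omega\,.
\end{equation}
\end{lemma}

\begin{proof}
For any $j\geq0$, let $A_ju=\int u(\omega)\,\omega^{\otimes j}d\omega$. The operator $A_j^*A_j\geq0$ has kernel $(\omega\cdot\omega')^j$, so by (i) its eigenvalues are
\[
\sigma_{j,\ell}=2\pi\int_{-1}^1z^jP_\ell(z)\,dz\geq0\,.
\]
By (ii) and an integration by parts,
\[
\sigma_{n,\ell}-\sigma_{n,\ell+2}=\frac{2\ell+3}{n+1}\,\sigma_{n+1,\ell+1}\geq0\,.
\]
As $\sigma_{n,0}=0$, it follows that $\|A_n\|^2=\sigma_{n,1}=4\pi/(n+2)$.

The function $Y=A_n^*A_nu$ is a homogeneous polynomial of degree $n$. Hence $|Y|^2$ contains only spherical harmonics of degrees $0,2,\dots,2n$. By (iii), the component of degree $\ell$ of $|r\omega+a|^{-1}$ is bounded in absolute value by
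\[
\frac{\min\{r,|a|\}^\ell}{\max\{r,|a|\}^{\ell+1}}\leq\frac{x^\ell}r\,.
\]
Consequently
\begin{equation}\label{multipole}
\int_{\Sph}\frac{|Y(\omega)|^2}{|r\omega+a|}\,d\omega\leq\frac{1+x^2+\dots+x^{2n}}r\,\|Y\|_2^2\leq\frac{(1+x^2)^{(n+1)/2}}r\,\|Y\|_2^2\,.
\end{equation}
In the last step we wrote the sum as $(1+x^2)\sum_{j=0}^{(n-1)/2}x^{4j}$, which is at most $(1+x^2)(1+\frac{n-1}2x^2)$ because $x\leq1$, and applied Bernoulli's inequality. Finally, by the Cauchy--Schwarz inequality,
\[
|A_nu|^4=|\langle Y,u\rangle|^2\leq\int_{\Sph}\frac{|Y|^2}{|r\omega+a|}\,d\omega\int_{\Sph}|r\omega+a|\,|u|^2\,d\omega\,.
\]
The claim follows from \eqref{multipole} and $\|Y\|_2^2\leq\|A_n\|^2|A_nu|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Let $v\in L^2(\R^3)$ and $f(p)=[(p+a)^2+b^2]^{-1/4}v(p)$. Put $d^2=\gamma a^2+2st\,b^2$ and $D=p_1^2+p_2^2+d^2$. Since $|2p_1\cdot p_2|\leq D$ and $s<1$, the geometric series for $(D+2s\,p_1\cdot p_2)^{-1}$ can be integrated term by term:
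\begin{equation}\label{series}
\langle v,O^m_{a,b}v\rangle=\sum_{n\geq0}(-s)^nI_n\,,\qquad I_n=\int_{\R^6}f(p_1)^*f(p_2)\,\frac{(2p_1\cdot p_2)^n}{D^{n+1}}\,.
\end{equation}
The terms with even $n$ can be dropped for a lower bound, because
\[
I_n=\frac{2^n}{n!}\int_0^\infty\tau^ne^{-\tau d^2}\Big|\int_{\R^3}f(p)\,e^{-\tau p^2}p^{\otimes n}\,dp\Big|^2d\tau\geq0\,.
\]
(This way of separating the signs, and the extremal role of $\ell=1$ in Lemma~\ref{lem}, go back to the analysis of the centered weight in \cite{CDFMT}; see also \cite[Lemma~3]{MS17}.)

For odd $n$, let $V(r)=r^2\int_{\Sph}f(r\omega)\,\omega^{\otimes n}d\omega$ and $\beta_n=\int_0^{\pi/2}\sin^n\theta\,d\theta$. We use $2|\langle V(r),V(\rho)\rangle|\leq|V(r)|^2+|V(\rho)|^2$ and substitute $\rho=\sqrt{r^2+d^2}\tan(\theta/2)$ to obtain
\begin{align*}
I_n&=\int_0^\infty\!\!\int_0^\infty\frac{(2r\rho)^n\,\langle V(r),V(\rho)\rangle}{(r^2+\rho^2+d^2)^{n+1}}\,d\rho\,dr\\
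&\leq\beta_n\int_0^\infty\frac{|V(r)|^2}{(1+d^2/r^2)^{(n+1)/2}}\,\frac{dr}r\,.
\end{align*}
The exponent $(n+1)/2$ is the same as in Lemma~\ref{lem}. Moreover, $d^2/r^2\geq\gamma x^2$ and $x\leq1$ imply
\[
\frac{1+x^2}{1+d^2/r^2}\leq\kappa:=\max\Big\{1,\frac2{1+\gamma}\Big\}\,.
\]
The lemma therefore gives
\begin{equation}\label{In}
I_n\leq\frac{4\pi\beta_n}{n+2}\,\kappa^{(n+1)/2}\int_{\R^3}|p+a|\,|f(p)|^2\,dp\,.
\end{equation}
The last integral is at most $\|v\|_2^2$. Inserting \eqref{In} into \eqref{series} and using $\sqrt{st}=s\sqrt m$, we arrive at
\begin{equation}\label{Lsum}
\Lambda(m)\leq\frac2\pi\,\frac\kappa{\sqrt m}\sum_{n\ \mathrm{odd}}\frac{\beta_n}{n+2}\,(\kappa s^2)^{(n-1)/2}\,.
\end{equation}

For $m\leq\sqrt3$ we have $\gamma\geq1$, so $\kappa=1$. The Taylor series $\sum_{n\ \mathrm{odd}}\beta_nz^n=\arcsin z/\sqrt{1-z^2}$ yields
\[
\sum_{n\ \mathrm{odd}}\frac{\beta_n\,s^{n+2}}{n+2}=\int_0^s\frac{z\arcsin z}{\sqrt{1-z^2}}\,dz=s-\sqrt{1-s^2}\,\arcsin s\,.
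\]
Hence the right side of \eqref{Lsum} equals $\bar\Lambda(m)$, and the series shows that it decreases in $m$. It continues to decrease for $m\geq\sqrt3$. Indeed, there $\kappa s^2=2/(m^2+4m+5)$ decreases, and so does $\kappa/\sqrt m$, since
\[
\frac{d\ln\kappa}{dm}=\frac{2(m+3)}{(1+m)(m^2+4m+5)}<\frac2{(1+m)^2}\leq\frac1{2m}\,.
\]
This proves \eqref{eq:L}.

For the last assertion we may assume $m\geq1$, by symmetry. Monotonicity and three values of the explicit function \eqref{def:bL} give
\[
\Lambda(m)+\Lambda(1/m)\leq
\begin{cases}
2\bar\Lambda(1/\sqrt3)<0.68&\text{for }1\leq m\leq\sqrt3\,,\\
\bar\Lambda(\sqrt3)+\bar\Lambda(1/6)<0.18+0.81&\text{for }\sqrt3\leq m\leq6\,.
\end{cases}
\]
Both bounds are less than $1$.
\end{proof}

\begin{remark}
The same proof gives an explicit alternative to the constant in \eqref{eq:main}. Let $\lambda$ be the sum of the right sides of \eqref{eq:L} for $m$ and $1/m$, and suppose that $\lambda\leq1$. The weight in \eqref{In} does not contain $b$, so the change of variables in Section~\ref{ss:12} shows that
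\[
\Phi_1+\Phi_2\geq-2\pi^2t^{3/2}\lambda\int_{\R^6}\sqrt s\,|p+k|\,|f(p,k)|^2\,.
\]
Since $w\geq\lambda\sqrt s\,|p+k|+\sqrt{1-\lambda^2}\sqrt{\mu/2}$, the factor $1-\Lambda(m)-\Lambda(1/m)$ in \eqref{eq:main} can be replaced by $\sqrt{1-\lambda^2}$.
\end{remark}

\begin{thebibliography}{12}

\bibitem{AGHH}
S.~Albeverio, F.~Gesztesy, R.~H\o egh-Krohn, H.~Holden,
\emph{Solvable models in quantum mechanics}, 2nd ed., Amer. Math. Soc. (2004).

\bibitem{AH}
K.~Atkinson, W.~Han,
\emph{Spherical harmonics and approximations on the unit sphere: an introduction}, Lecture Notes in Mathematics \textbf{2044}, Springer (2012).

\bibitem{CDFMT}
M.~Correggi, G.~Dell'Antonio, D.~Finco, A.~Michelangeli, A.~Teta,
\emph{Stability for a system of $N$ fermions plus a different particle with zero-range interactions},
Rev. Math. Phys. \textbf{24}, 1250017 (2012).

\bibitem{DFT}
G.~Dell'Antonio, R.~Figari, A.~Teta,
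\emph{Hamiltonians for systems of $N$ particles interacting through point interactions},
Ann. Inst. Henri Poincar\'e \textbf{60}, 253--290 (1994).

\bibitem{EC}
S.~Endo, Y.~Castin,
\emph{Absence of a four-body Efimov effect in the $2+2$ fermionic problem},
Phys. Rev. A \textbf{92}, 053624 (2015).

\bibitem{FT}
D.~Finco, A.~Teta,
\emph{Quadratic forms for the fermionic unitary gas model},
Rep. Math. Phys. \textbf{69}, 131--159 (2012).

\bibitem{Goto}
Y.~Goto,
\emph{Stability and thermodynamic limit of $N+M$ fermion systems with point interactions},
preprint, arXiv:2612.22150.

\bibitem{MP}
A.~Michelangeli, P.~Pfeiffer,
\emph{Stability of the $(2+2)$-fermionic system with zero-range interaction},
J. Phys. A: Math. Theor. \textbf{49}, 105301 (2016).

\bibitem{MS17}
T.~Moser, R.~Seiringer,
\emph{Stability of a fermionic $N+1$ particle system with point interactions},
Commun. Math. Phys. \textbf{356}, 329--355 (2017).

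\bibitem{MS18}
T.~Moser, R.~Seiringer,
\emph{Stability of the $2+2$ fermionic system with point interactions},
Math. Phys. Anal. Geom. \textbf{21}, 19 (2018); arXiv:1801.07925.

\bibitem{Thomas}
L.~H.~Thomas,
\emph{The interaction between a neutron and a proton and the structure of $H^3$},
Phys. Rev. \textbf{47}, 903--909 (1935).

\bibitem{Zwerger}
W.~Zwerger, ed.,
\emph{The BCS--BEC crossover and the unitary Fermi gas},
Lecture Notes in Physics \textbf{836}, Springer (2012).

\end{thebibliography}

\end{document}
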